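# Photoelasticity of crystalline and amorphous silica from the topology of the network

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the photoelastic tensor of silica in closed form, within a model in which an electric field transfers charge across the Si-O-Si bridges. The model is solved exactly for an arbitrary network, Coulomb interactions included. When the silicon sites remain neutral, or lie at the centroids of their neighbours, the strain-induced relaxation of the atoms drops out of the photoelastic response. A bound is given for the general case. With parameters fixed by refractive indices of unstrained samples, the neutral limit gives $p_{11}=0.141$, $p_{12}=0.276$ and $p_{44}=-0.068$ for silica glass. The measured values are $0.125$, $0.27$ and $-0.073$. The largest error, $0.016$, is to be compared with $0.068$ for the available first-principles results and $0.045$ for the oxygen-polarizability model. The theory also makes the stress-optic coefficient of the glass proportional to the natural birefringence of quartz, with a geometrical constant. For the crystals it does not improve on first-principles calculations.

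## I. Introduction

Strain changes the refractive indices of silica. This effect governs Brillouin scattering in fibers and stress birefringence in lenses. It is hard to predict because the atoms do not follow the strain affinely: the tetrahedra rotate, and the Si-O-Si angles change by amounts that vary from site to site.

Donadio, Bernasconi and Tassone [1] computed the photoelastic tensor of several polymorphs and of small models of the glass by density-functional perturbation theory (DFPT), extending the work of Detraux and Gonze on quartz [2]. They also introduced a seven-parameter model of interacting oxygen dipoles. Both methods need the relaxed coordinates of each strained sample. For the glass, DFPT gave $p_{11}=0.057$ and $p_{12}=0.220$ [1,3], against the measured $0.125$ and $0.27$ [4]. We know of no later first-principles values.

The known closed-form theory is that of affinely displaced point dipoles, due to Mueller [5] and revisited by Peierls and by Dengler [6]. It gives the wrong sign of $p_{44}$ in silica unless a strain dependence of the polarizability is fitted to the photoelastic data.

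In this paper we derive a closed form that allows arbitrary nonaffine displacements and uses no photoelastic data. The starting point is the split-charge description of polarization [7], whose dielectric response on regular lattices was analysed by Nistor and Müser [8]. We solve it on a general network by means of the barycentric placement of a periodic graph [9]. The affine motion of this placement is familiar from the theory of rubber, whose birefringence has a similar tensor form [10]. What is new here is the resulting theory of photoelasticity in silica and the quantitative link between the glass and the crystals.

Section II gives the model and its solution, which section III checks on two simple networks. Sections IV and V treat the crystals and the glass. Section VI relates the model to that of Ref. 1, and section VII discusses its limits. No simulation was performed. All numerical results follow from the formulas below and from published data.

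## II. Theoretical framework

### A. The model

Consider a connected periodic network with $N$ silicon atoms and $2N$ bridges in a cell of volume $V$, and let $\rho=N/V$. The cell may be arbitrarily large. Each bridge $b$ is oriented, from atom $i$ to an image of atom $j$, and has the Si-Si vector $\mathbf d_b=\mathbf x_j-\mathbf x_i+\mathbf R_b$, where $\mathbf R_b$ is a lattice vector. We store vectors as the rows of three-column matrices, so that

$$d=B^Tx+R, \tag{1}$$

with $B$ the $N\times 2N$ incidence matrix.

A macroscopic field $\mathbf E$ transfers a charge $q_b$ across each bridge. The charges induced on the sites are $Q=Bq$. They belong to the space $H$ of vectors whose entries sum to zero. In units where $\varepsilon_0=1$, the transfers minimize

$$W=\frac{q^Tq}{2\kappa}+\frac12\,Q^TJQ-q^Td\,\mathbf E, \tag{2}$$

and the electric displacement is

$$\mathbf D=\varepsilon_b(\rho)\,\mathbf E+\frac1V\,d^Tq. \tag{3}$$

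The model makes three assumptions.

1. The capacitance $\kappa>0$ of a bridge, which has the dimension of a length, does not depend on strain or on the polymorph.
2. The rest of the electronic response is an isotropic background $\varepsilon_b$ that depends on the density only.
3. The matrix $J$ is symmetric and nonnegative on $H$. It contains the hardness of the sites and the Coulomb lattice sum without its macroscopic term. It may depend smoothly on all the coordinates.

The *neutral limit* is obtained by adding $U\mathbb 1$ to $J$ and letting $U\to\infty$. Charge then flows through the network without accumulating.

### B. Dielectric tensor

The Laplacian $L=BB^T$ is positive definite on $H$, because the network is connected. Inverses below are taken on $H$. Define

$$w=L^{-1}Bd,\qquad d^0=d-B^Tw. \tag{4}$$

Then $Bd^0=0$. Thus $d^0$ lists the bridge vectors of the barycentric placement $x-w$, in which every silicon atom lies at the centroid of its four neighbours. We call a structure *balanced* if $w=0$.

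The projector $\Pi=\mathbb 1-B^TL^{-1}B$ satisfies $\Pi B^T=0$, so Eq. (1) gives

$$d^0=\Pi R. \tag{5}$$

Hence $d^0$ depends on the connectivity and on the cell, but not on the atomic positions. We introduce the two tensors

$$G=\sum_b\mathbf d^0_b\otimes\mathbf d^0_b,\qquad S=\sum_b\mathbf d_b\otimes\mathbf d_b=G+w^TLw. \tag{6}$$

The last equality follows from $Bd^0=0$.

Every $q$ can be written uniquely as $q=q_0+B^TL^{-1}Q$, with $Bq_0=0$ and $Q\in H$. The two parts are orthogonal, and

$$q^Tq=q_0^Tq_0+Q^TL^{-1}Q,\qquad q^Td=q_0^Td^0+Q^Tw.$$

The energy therefore separates. Its minimum is at $q_0=\kappa d^0\mathbf E$ and $Q=Mw\mathbf E$, where

$$M=\left(\kappa^{-1}L^{-1}+J\right)^{-1}.$$

Substitution in Eq. (3) gives the exact dielectric tensor

$$\varepsilon=\varepsilon_b\mathbb 1+X,\qquad X=\frac{\kappa G+Y}{V},\qquad Y=w^TMw. \tag{7}$$

Since $J\ge0$, we have $0<M\le\kappa L$. With Eq. (6) this yields the matrix inequalities

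$$\frac{\kappa G}{V}\;\le\;X\;\le\;\frac{\kappa S}{V}, \tag{8}$$

valid for every $J$. The upper bound is reached at $J=0$. The lower bound is reached in the neutral limit, because $M\le U^{-1}$. The bounds coincide along any direction in which $w$ has no component.

### C. Photoelastic tensor

Deform the cell by a matrix $F$ without breaking bonds. The positions become $xF^T+v$, where the internal relaxation $v$ is arbitrary and can be taken with zero mean. Equations (4) and (5) give

$$G\to FGF^T,\qquad w\to wF^T+v. \tag{9}$$

In the neutral limit $Y=0$, so for any finite deformation

$$\varepsilon(F)=\varepsilon_b\!\left(\frac{\rho}{\det F}\right)\mathbb 1+\frac{FXF^T}{\det F}, \tag{10}$$

where $X$ refers to the undeformed solid. The relaxation $v$ does not appear.

For finite $J$, set $F=\mathbb 1+\eta$ with $\eta$ small and symmetric. Let $Z=Mw$ be the site charges per unit field, and let $b=\rho\,d\varepsilon_b/d\rho$. Using $\delta M=-M\,\delta J\,M$ in Eq. (7), we find

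$$\delta\varepsilon=-(b\,\mathbb 1+X)\operatorname{tr}\eta+\eta X+X\eta+\Delta, \tag{11}$$

$$V\Delta=v^TZ+Z^Tv-Z^T\delta J\,Z. \tag{12}$$

The remainder $\Delta$ vanishes whenever $Z=0$. This happens in the neutral limit for every network, and in a balanced structure for every $J$. In the second case the strain need not preserve the balance.

In general $\Delta$ is controlled by $S-G$. Let $\mathbf e$ be a unit vector, let $\sigma=\mathbf e\cdot(S-G)\mathbf e$, and suppose that $-\tau J\le\delta J\le\tau J$ on $H$. For the first two terms of Eq. (12) we apply the Cauchy-Schwarz inequality with the form $M$, followed by $M\le\kappa L$. For the last term we use $Z^TJZ\le Z^TM^{-1}Z=Y$. The result is

$$|\mathbf e\cdot\Delta\,\mathbf e|\le\frac{\kappa}{V}\left[2\Big(\sigma\sum_b[\mathbf e\cdot(\mathbf v_j-\mathbf v_i)]^2\Big)^{1/2}+\tau\sigma\right]. \tag{13}$$

Only averages per unit volume enter this bound.

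The photoelastic tensor is defined by $\delta(\varepsilon^{-1})_{ij}=p_{ijkl}\eta_{kl}$, and $\delta(\varepsilon^{-1})=-\varepsilon^{-1}\delta\varepsilon\,\varepsilon^{-1}$. When $\Delta=0$, Eq. (11) gives, in the principal axes of $\varepsilon$,

$$p_{ijkl}=\frac{(b+X_i)\,\delta_{ij}\delta_{kl}-\tfrac12(X_i+X_j)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})}{\varepsilon_i\,\varepsilon_j}. \tag{14}$$

No force field or strained structure is needed to evaluate it. We use Voigt notation from now on.

## III. Test cases: a chain and the diamond net

### A. Dimerized chain

Take a chain of period $a$, with bridges of length $a/2\pm t$ and $J=U\mathbb 1$. Writing the two transfers as $q\pm r$, Eq. (2) becomes

$$W=(q^2+r^2)/\kappa+4Ur^2-E(qa+2rt).$$

Direct minimization gives the polarizability $\kappa a^2/2+2\kappa t^2/(1+4\kappa U)$. This agrees with Eq. (7), since here $G=a^2/2$, $w=\pm t/2$ and $L=4$ on $H$.

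### B. Diamond net

The cubic cell contains 16 bridges $(\pm1,\pm1,\pm1)a/4$ and is balanced, so $X=(\kappa/a)\mathbb 1$. A shear displaces the two sublattices by some $\mathbf v$. The resulting first-order change of $S$ is proportional to $\mathbf v\otimes\sum\mathbf d_b$ plus its transpose, where the sum runs over the four bridges of one atom. This sum is zero, in agreement with Eq. (12).

## IV. Crystalline silica

The field $w$ is unique and therefore has the symmetry of the space group. By Eq. (6), the barycentric placement is then found by minimizing $\operatorname{tr}S$ over the free coordinates of the silicon sites. Table I lists the data used.

**Table I.** Structural data (lengths in Å, $\rho$ in nm$^{-3}$) and refractive indices at 589 nm [15,16]. The β-quartz data refer to 580–590 °C.

| | $a$ | $c$ | $u$ | $\rho$ | $n_o$ | $n_e$ |
|---|---|---|---|---|---|---|
| α-quartz [11] | 4.9134 | 5.4052 | 0.4699 | 26.547 | 1.54425 | 1.55336 |
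| α-cristobalite [12] | 4.9717 | 6.9223 | 0.3003 | 23.378 | 1.487 | 1.484 |
| β-quartz [13] | 4.9977 | 5.4601 | 1/2 | | 1.5329 | 1.5405 |
| keatite [14] | 7.46 | 8.61 | | | 1.522 | 1.513 |
| glass | | | | 22.070 | 1.4584 | 1.4584 |

### A. α-Quartz

Silicon occupies the site $(u,0,0)$. The six bridges are equivalent to $(1-2u,\,1-u,\,-1/3)$, whose squared basal projection is $a^2[\tfrac14+3(u-\tfrac12)^2]$. The minimum is at $u=1/2$, and

$$G_{11}=\tfrac34a^2,\qquad S_{11}=G_{11}+9a^2(u-\tfrac12)^2,\qquad S_{33}=G_{33}=\tfrac23c^2. \tag{15}$$

By Eq. (8), for every $J$,

$$\frac{\kappa\,(G_{33}-S_{11})}{V}\le n_e^2-n_o^2\le\frac{\kappa\,(G_{33}-G_{11})}{V}. \tag{16}$$

Table I gives $V=113.01$ Å$^3$, $G_{33}-G_{11}=1.3713$ Å$^2$, $G_{33}-S_{11}=1.1745$ Å$^2$ and $n_e^2-n_o^2=0.02822$. Hence

$$2.325\ \text{Å}\le\kappa\le2.715\ \text{Å}. \tag{17}$$

The lower end corresponds to the neutral limit and the upper end to $J=0$.

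### B. α-Cristobalite

Silicon occupies the site $(u,u,0)$, and the eight bridges are equivalent to $(\tfrac12-2u,\,\tfrac12,\,\tfrac14)$. Thus

$$G_{11}=a^2,\qquad S_{11}=G_{11}+4a^2(2u-\tfrac12)^2,\qquad S_{33}=G_{33}=\tfrac12c^2. \tag{18}$$

In both crystals $S_{33}=G_{33}$, so $\varepsilon_b=n_e^2-\kappa G_{33}/V$ whatever the value of $J$. With $\kappa$ in Å,

$$\varepsilon_b^{\rm quartz}=2.41293-0.17236\,\kappa,\qquad \varepsilon_b^{\rm crist}=2.20226-0.14003\,\kappa. \tag{19}$$

We take $\varepsilon_b(\rho)$ to be the straight line through these two points. In the neutral limit, its two coefficients and $\kappa$ are thus fixed by three refractive indices.

### C. Birefringence of other structures

β-Quartz is balanced and obeys Eq. (15) with $u=1/2$.

Keatite has silicon at $(x,y,z)=(0.326,0.120,0.248)$ and at $(u,u,0)$ with $u=0.410$ [14]. It has eight bridges of each of the types

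$$(\tfrac12+y-x,\ \tfrac12-x-y,\ \tfrac14),\qquad (u-x,\ u-y,\ -z),\qquad (u-\tfrac12-x,\ \tfrac12-u-y,\ \tfrac14-z).$$

The minimum of $\operatorname{tr}S$ is at $x=1/3$, $y=z=1/8$, $u=5/12$. This gives $G_{11}=17a^2/12$ and $G_{33}=3c^2/4$, while $S_{11}=1.418a^2$ and $S_{33}=0.992c^2$.

**Table II.** Values of $n_e^2-n_o^2$ not used in the calibration. The ranges follow from Eqs. (8) and (17).

| | neutral limit | range for any $J$ | experiment |
|---|---|---|---|
| β-quartz | 0.022 | 0.022 to 0.026 | 0.023 |
| α-cristobalite | −0.010 | −0.028 to −0.010 | −0.009 |
| keatite | −0.113 | −0.132 to −0.026 | −0.027 |

The three optical signs in Table II are correct for every $J$. The measured magnitudes lie in the allowed ranges, to within the rounding of the indices. However, cristobalite is close to the neutral limit while keatite is close to $J=0$. The neutral limit fails for keatite, which is far from balanced along $c$. We therefore follow both ends of Eq. (17) when treating the glass.

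### D. Photoelastic coefficients

For α-quartz in the neutral limit, $b=1.135$, $X_1=0.373$ and $X_3=0.401$. Table III gives the outcome of Eq. (14). The overall error is similar to that of DFPT in the local density approximation (LDA), and larger than that of DFPT with a scissor correction. The small trigonal coefficients $p_{14}$ and $p_{41}$ are missed.

**Table III.** Photoelastic coefficients of α-quartz.

| | $p_{11}$ | $p_{12}$ | $p_{13}$ | $p_{31}$ | $p_{33}$ | $p_{44}$ | $p_{14}$ | $p_{41}$ | rms error |
|---|---|---|---|---|---|---|---|---|---|
| Eq. (14) | 0.134 | 0.265 | 0.265 | 0.264 | 0.126 | −0.067 | 0 | 0 | 0.026 |
| LDA [1] | 0.17 | 0.23 | 0.24 | 0.25 | 0.085 | −0.056 | −0.031 | −0.040 | 0.025 |
| scissor [2] | 0.17 | 0.23 | 0.25 | 0.27 | 0.11 | −0.061 | −0.03 | −0.028 | 0.020 |
| exp. [17] | 0.16 | 0.27 | 0.27 | 0.29 | 0.10 | −0.079 | −0.03 | −0.047 | |

The neutral limit can also be tested entirely within the DFPT data of Ref. 1. The birefringence of quartz at zero pressure gives $\kappa=2.36$ Å. This value yields $\varepsilon_{33}-\varepsilon_{11}=0.045$ at 3 GPa and $0.063$ at 7 GPa, where DFPT gives $0.043$ and $0.053$.

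The values of $\varepsilon_{33}$ at 0 and 3 GPa give $d\varepsilon_b/d\rho=44.3$ Å$^3$, close to the $42.8$ Å$^3$ of Eq. (19). The LDA value of $\varepsilon_{33}$ in α-cristobalite would instead give 59 Å$^3$, so this slope is the least secure parameter. Table IV uses the calibration on quartz alone. The closed form is as accurate as the oxygen model, with an rms deviation from DFPT of 0.035 for both.

**Table IV.** Comparison with the zero-pressure crystal coefficients used as a test in Ref. 1. The cells, and the $\varepsilon_i$ in the denominator of Eq. (14), are those of Ref. 1.

| | coefficients | DFPT | oxygen model | Eq. (14) |
|---|---|---|---|---|
| α-quartz | $p_{13},p_{33}$ | 0.240, 0.085 | 0.301, 0.083 | 0.245, 0.122 |
| β-cristobalite | $p_{11},p_{21},p_{31}$ | 0.124, 0.291, 0.269 | 0.090, 0.275, 0.236 | 0.124, 0.252, 0.258 |
| α-cristobalite | $p_{11},p_{21},p_{31}$ | 0.218, 0.244, 0.293 | 0.161, 0.276, 0.319 | 0.137, 0.264, 0.262 |
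| α-cristobalite | $p_{13},p_{33}$ | 0.293, 0.152 | 0.325, 0.154 | 0.264, 0.141 |

## V. Amorphous silica

### A. Dielectric and photoelastic properties

In an isotropic glass $X$ is a scalar. It need not be computed from a structural model, because Eq. (7) gives it as $X=n^2-\varepsilon_b(\rho)$. Equation (14) reduces to

$$p_{11}=\frac{b-X}{n^4},\qquad p_{12}=\frac{b+X}{n^4},\qquad p_{44}=-\frac{X}{n^4}. \tag{20}$$

In the neutral limit these relations are exact for any ring statistics and any nonaffine displacement field.

Extending the line (19) to the density of the glass, we obtain

$$b=1.4670-0.2251\,\kappa,\qquad X=0.0116+0.1267\,\kappa,\qquad n^4=4.524. \tag{21}$$

The results are given in Table V.

**Table V.** Photoelastic coefficients of silica glass. Equivalent components of Ref. 1 are averaged, and for the oxygen model $p_{44}=(p_{11}-p_{12})/2$. For affine dipoles, $n^4p_{11}=\chi+3\chi^2/5$ and $n^4p_{12}=\chi+\chi^2/5$, with $\chi=n^2-1$.

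| | $p_{11}$ | $p_{12}$ | $p_{44}$ | largest error |
|---|---|---|---|---|
| affine point dipoles [5,6] | 0.418 | 0.305 | +0.056 | 0.293 |
| DFPT [1,3] | 0.057 | 0.220 | −0.074 | 0.068 |
| oxygen model, 81 atoms [1] | 0.103 | 0.216 | −0.056 | 0.054 |
| oxygen model, 648 atoms [1] | 0.137 | 0.225 | −0.044 | 0.045 |
| **Eq. (20), neutral limit** | **0.141** | **0.276** | **−0.068** | **0.016** |
| Eq. (20), $\kappa=2.715$ Å, $\Delta$ omitted | 0.111 | 0.268 | −0.079 | 0.014 |
| experiment [4] | 0.125 | 0.27 | −0.073 | |

Each measured coefficient lies between the two results of Eq. (20). Since Eq. (21) is linear in $\kappa$, the error is at most 0.016 over the whole interval (17). The older values of Vedam [18], $p_{11}=0.100$ and $p_{12}=0.285$, lie about 0.01 outside the corresponding ranges.

The result is stable against the details of the calibration. A change of 0.001 in $n_e$ of cristobalite shifts $p_{11}$, $p_{12}$ and $p_{44}$ by 0.004, 0.006 and 0.001. Replacing the straight line by a power law for $\varepsilon_b-1$ lowers $p_{11}$ and $p_{12}$ by 0.003 in the neutral limit.

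The DFPT calibration of section IV D gives $p_{11}=0.134$ and $p_{12}=0.256$ for the 81-atom glass. These values are closer to experiment than to the direct DFPT result. This is consistent with the suggestion in Ref. 1 that the discrepancy comes from the small glass samples, although it does not prove it.

### B. Structural checks

The value of $X$ was obtained without any information on the structure of the glass. It must nevertheless satisfy Eq. (8), which reads

$$X\le\tfrac23\kappa\rho\langle d^2\rangle. \tag{22}$$

For a Si-Si distance of 3.08 Å, the right-hand side is $0.325$ in the neutral limit, and Eq. (21) gives $0.306$. The bound holds and is nearly saturated. The implied ratio $\operatorname{tr}G/\operatorname{tr}S=0.94$ is comparable with that of α-cristobalite, 0.97, and that of keatite, 0.92.

At finite $J$, the remainder $\Delta$ omitted in Eq. (20) can be estimated from the relaxed glasses of Ref. 1. That work tabulates the strain derivatives of the mean Si-Si projections. Affine motion would give about 1.53 Å along the strain and zero across it. The tabulated values depart from this by 13–18% in dilatation and by at most 5% in shear. If the second moment $S$ behaves likewise, $\Delta$ shifts the coefficients by about 0.01 at $J=0$. This is an estimate, whereas Eq. (13) is a bound.

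### C. Stress-optic coefficient and its dispersion

With $\mu$ the shear modulus, Eq. (11) at $\Delta=0$ gives the stress-optic coefficient $C=X/(2n\mu)$. Let $\kappa$ and $\varepsilon_b$ now depend on the wavelength $\lambda$. In the neutral limit, $X$ and the birefringence of quartz are both proportional to $\kappa(\lambda)$. Eliminating $\kappa$, we find

$$C(\lambda)=\Lambda\,\frac{[n_e^2(\lambda)-n_o^2(\lambda)]_{\rm quartz}}{2\mu\,n(\lambda)},\qquad \Lambda=\frac{[\operatorname{tr}G/3V]_{\rm glass}}{[(\frac23c^2-\frac34a^2)/V]_{\rm quartz}}. \tag{23}$$

The constant $\Lambda$ is purely geometrical. Equation (21) gives $\Lambda=10.9$, and Eq. (22) gives the upper estimate 11.5 from structural data alone. The measured $p_{44}$ corresponds to 11.7.

Sinha [19] noted empirically that the stress-optic coefficient of fused silica and the birefringence of quartz have the same normalized dispersion. Equation (23) explains this and supplies the absolute scale.

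The birefringence $n_e^2-n_o^2$ of quartz rises from 0.0283 at 570 nm to 0.0391 at 220 nm [20], so $X$ should increase by a factor 1.38. Jog [21] measured the piezo-optic difference $q_{12}-q_{11}$, for which $X=\mu n^4(q_{12}-q_{11})$. His values at these wavelengths are in the ratio $2.38:2.59$. With $n=1.459$ and $1.529$ [16], they give a factor 1.31.

## VI. Relation to the oxygen-polarizability model

At $J=0$, each bridge carries the polarizability $\kappa\,\mathbf d\otimes\mathbf d$. It is largest along the Si-Si axis and grows with the Si-O-Si angle $\theta$ as $\sin^2(\theta/2)$. Both trends were found in the fit of Ref. 1.

A sum rule explains why one anisotropic parameter can suffice. Let $\mathbf r_1$ and $\mathbf r_2$ be the two O-Si vectors of a bridge, so that $\mathbf d=\mathbf r_2-\mathbf r_1$, and let $\mathbf s=\mathbf r_1+\mathbf r_2$. The four bonds of a regular tetrahedron, of length $l$, obey $\sum\mathbf r\otimes\mathbf r=\frac43l^2\mathbb 1$. Moreover,

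$$\mathbf d\otimes\mathbf d+\mathbf s\otimes\mathbf s=2(\mathbf r_1\otimes\mathbf r_1+\mathbf r_2\otimes\mathbf r_2).$$

Each Si-O bond belongs to one bridge and one tetrahedron. In any network of regular tetrahedra, therefore,

$$S+\sum_b\mathbf s_b\otimes\mathbf s_b=\tfrac83Nl^2\,\mathbb 1. \tag{24}$$

Now consider any bridge polarizability that is rotationally covariant, symmetric under exchange of the two bonds, and quadratic in them. It is a combination of $\mathbf d\otimes\mathbf d$, $\mathbf s\otimes\mathbf s$ and an isotropic term. By Eq. (24), its sum over the network is an isotropic tensor plus a multiple of $S$.

The same identity bears on the mechanism proposed in Ref. 1. The term of that model taken from Raman intensities is $\gamma(\mathbf r_1\otimes\mathbf r_1+\mathbf r_2\otimes\mathbf r_2)/2l^2$. For regular tetrahedra it sums to the constant $\frac23N\gamma\,\mathbb 1$. In the Lorentz-Lorenz approximation, its contributions through the alignment of the bridges and through the opening of their angles must then cancel. Dielectric data determine only the sum of the two mechanisms in that approximation. Equation (10) evaluates this sum for the present model without separating them.

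## VII. Discussion and conclusions

We have solved a charge-transfer model of silica on an arbitrary network. Equations (7)–(14) are exact consequences of the model. They identify two situations in which photoelasticity is independent of the atomic relaxation, and they bound the correction otherwise. For the glass, the closed form reduces the largest error of the earlier calculations by a factor of three to four. It requires four refractive indices, the crystal cells and the density of the glass, and no photoelastic input.

The model is phenomenological. Its assumptions have not been derived from the electronic structure, and unlike DFPT it uses measured optical data. It omits the distortion of the tetrahedra and the dipolar anisotropy of the background.

These omissions are the likely cause of its failures in the crystals. It gives $p_{14}=p_{41}=0$ in quartz and underestimates $p_{11}$ of α-cristobalite by 0.08. It also gives no birefringence for the cubic cell of β-cristobalite used in Ref. 1, where DFPT finds $-0.03$. Table II suggests that no single hardness describes both cristobalite and keatite. The improvement we claim is therefore for the isotropic glass.

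Two predictions are open to further tests. Equation (10) fixes the birefringence of the glass at finite strain with no new parameter. Equation (23) fixes its stress-optic coefficient throughout the ultraviolet transparency range.

## References

1. D. Donadio, M. Bernasconi and F. Tassone, Phys. Rev. B **68**, 134202 (2003); cond-mat/0308077.
2. F. Detraux and X. Gonze, Phys. Rev. B **63**, 115118 (2001).
3. D. Donadio, M. Bernasconi and F. Tassone, cond-mat/0407243 (2004).
4. J. Schroeder, J. Non-Cryst. Solids **40**, 549 (1980).
5. H. Mueller, Physics **6**, 179 (1935).
6. R. Peierls, Proc. R. Soc. London A **347**, 475 (1976); R. Dengler, arXiv:2609.05969 (2026).
7. R. Chelli, P. Procacci, R. Righini and S. Califano, J. Chem. Phys. **111**, 8569 (1999); R. A. Nistor, J. G. Polihronov, M. H. Müser and N. J. Mosey, J. Chem. Phys. **125**, 094108 (2006).
8. R. A. Nistor and M. H. Müser, Phys. Rev. B **79**, 104303 (2009).
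9. M. Kotani and T. Sunada, Trans. Amer. Math. Soc. **353**, 1 (2001); O. Delgado-Friedrichs and M. O'Keeffe, Acta Cryst. A **59**, 351 (2003).
10. W. Kuhn and F. Grün, Kolloid-Z. **101**, 248 (1942); H. M. James and E. Guth, J. Chem. Phys. **11**, 455 (1943).
11. Y. Le Page and G. Donnay, Acta Cryst. B **32**, 2456 (1976).
12. R. T. Downs and D. C. Palmer, Am. Mineral. **79**, 9 (1994).
13. A. F. Wright and M. S. Lehmann, J. Solid State Chem. **36**, 371 (1981).
14. J. Shropshire, P. P. Keat and P. A. Vaughan, Z. Kristallogr. **112**, 409 (1959).
15. C. Frondel, *The System of Mineralogy, Vol. III: Silica Minerals* (Wiley, New York, 1962).
16. I. H. Malitson, J. Opt. Soc. Am. **55**, 1205 (1965).
17. T. S. Narasimhamurty, J. Opt. Soc. Am. **59**, 682 (1969).
18. K. Vedam (1950), as quoted in Ref. 1.
19. N. K. Sinha, Phys. Chem. Glasses **19**, 69 (1978).
20. G. Ghosh, Opt. Commun. **163**, 95 (1999).
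21. E. S. Jog, "The dispersion of the piezo-optic constants of vitreous silica," J. Indian Inst. Sci. (1957).
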